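\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\br}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Massive Maass--Jacobi forms of all weights and indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

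\begin{document}

\begin{abstract}
Berg, Bringmann, and Gannon constructed massive Maass--Jacobi forms of weight and index zero from Bessel functions. We classify such forms for all integral weights and indices, all Casimir eigenvalues, and all mass operators, and we show that every Maass--Jacobi form of moderate growth has a massive deformation. Asking in addition that the values at torsion points be massive Maass forms leads to the third and fifth Painlev\'e equations. New examples include Poincar\'e series of Airy functions and, in nonzero index, series of Whittaker functions.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

A mass destroys the conformal invariance of a free field on a torus. The partition function nevertheless stays modular if one fixes the product $\mu$ of the squared mass and the area. Starting from string amplitudes in plane waves, Berg, Bringmann, and Gannon \cite{BBG} built this observation into the definitions of massive Maass forms and massive Maass--Jacobi forms, and they asked how special such objects are. In this paper we describe all massive Maass--Jacobi forms for $\SL_2(\Z)\ltimes\Z^2$.

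Write $\tau=\tau_1+i\tau_2\in\HH$, $z=z_1+iz_2=\alpha\tau+\beta$ with $\alpha,\beta\in\R$, and $e(x):=e^{2\pi ix}$. The main construction of \cite{BBG}, Theorem 3.4 there, says that
\begin{equation}\label{BBGsum}
\sum_{(r,\ell)\in\Z^2\setminus\{(0,0)\}}\frac{|r\tau+\ell|^{2b}}{\tau_2^b}\,
h\!\left(\frac{\mu|r\tau+\ell|^{2a}}{\tau_2^a}\right)e\big(L(r\beta-\ell\alpha)\big)
\end{equation}
is a massive Maass--Jacobi form of weight and index zero if $h$ is a decaying solution of an equation of Bessel type. At $z=0$ the sum is a massive Maass form \cite[Theorem 3.6]{BBG}. One sum of this kind, $\mathcal E_{s,\mu}$, deforms the Kronecker--Eisenstein series $\mathbb E_s$ \cite[Corollary 3.5]{BBG}. Downing, Murthy, and Watts \cite{DMW} extended \eqref{BBGsum} to nonzero weight. Berg and Persson \cite{BP2} recently found superpositions of such sums inside an Eisenstein series on $\SL_3$. All these forms have index zero and Casimir eigenvalue zero, and nonzero index is listed as an open problem in \cite[Section 1.2]{BP2}.

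Throughout, $k,m\in\Z$, $\lambda\in\C$, $\eta:=2\pi m$, and $\br{\tau}:=\tau_2+\tau_2^{-1}$. A \emph{mass operator} is an operator
\[
\cD=G_2(\mu)\partial_\mu^2+G_1(\mu)\partial_\mu+G_0(\mu)
\]
with smooth $G_j:\R^+\to\C$. We denote by $\Delta_{\tau,k}$ the hyperbolic Laplacian of weight $k$, by $C_{k,m}$ the Casimir operator, and by $H$ the non-negative Laplacian in $z$; see Section \ref{operators}.

\smallskip
\noindent$\bullet$ A \emph{massive solution} is a smooth function $\phi_\mu(z;\tau)$ on $\C\times\HH\times\R^+$ which transforms like a Jacobi form of weight $k$ and index $m$ and satisfies
\begin{equation}\label{system}
C_{k,m}\phi=\lambda\phi,\qquad H\phi=\cD\phi .
\end{equation}

\noindent$\bullet$ It has \emph{moderate growth} if for each $\mu$ there is an $N$ such that
\[
\|\phi_\mu\|(\tau):=\sup_{z\in\C}\ \tau_2^{k/2}e^{-2\pi m\alpha^2\tau_2}|\phi_\mu(z;\tau)|\ll\br{\tau}^N .
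\]

The massive Maass--Jacobi forms of \cite{BBG} are the massive solutions which grow polynomially for each fixed $z$ and $\mu$, so they lie between these two classes. Our expansions hold for all massive solutions, and all forms that we construct have moderate growth. Negative index reduces to positive index by complex conjugation, see \eqref{conj}. Let $\Gamma_\infty$ be the group generated by $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, and let $\theta_j$ be the vector of Hermite theta functions in \eqref{theta}.

\begin{theorem}\label{classification}
Let $k$, $\lambda$, and $\cD$ be arbitrary.
\begin{itemize}
\item[(a)] Let $m=0$ and write $\lambda=-8\pi^3i\kappa$. The massive solutions are exactly the series
\begin{equation}\label{series0}
u_0(\tau,\mu)+\sum_{\substack{n\ge1\\ \kappa\in n^2\Z}}\ \sum_{\gamma\in\Gamma_\infty\backslash\SL_2(\Z)}
\Big(u_n(\tau_2,\mu)\,e\Big(\frac{\kappa\tau_1}{n^2}-n\alpha\Big)\Big)\Big|_{k,0}\gamma
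\end{equation}
which converge in $C^\infty$ and in which $\cD u_n=2\pi^2n^2\tau_2^{-1}u_n$ for $n\geq0$, the function $u_0$ transforms with weight $k$, and $u_0=0$ unless $\kappa=0$.
\item[(b)] Let $m>0$. The massive solutions are exactly the series
\begin{equation}\label{seriesm}
\sum_{j\ge0}f_j(\tau,\mu)\cdot\theta_j(z;\tau)
\end{equation}
which converge in $C^\infty$ and in which $f_j$ transforms with weight $k_j:=k-j-\frac12$ for the dual Weil representation and satisfies
\[
\Delta_{\tau,k_j}f_j=\Big(\frac{i\lambda}{4\eta}+\frac{j(j+3-2k)}4\Big)f_j,\qquad \cD f_j=\eta(2j+1)f_j .
\]
\item[(c)] If $G_2>0$, then a massive solution has moderate growth if and only if for each $\mu$ there is an $N$ such that, uniformly in $\tau$ and in $n$ or $j$,
\[
u_n\ll\big((n+1)\br\tau\big)^N,\qquad\text{respectively}\qquad \tau_2^{k_j/2}f_j\ll\big((j+1)\br\tau\big)^N .
\]
\item[(d)] If $G_2$ has no zeros, then nonzero massive Maass--Jacobi forms exist if and only if $m\neq0$ or $\lambda\in8\pi^3i\Z$. In this case those of moderate growth form an infinite-dimensional space.
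\end{itemize}
\end{theorem}

For example, \eqref{BBGsum} with $L=1$ is the case $k=m=\lambda=0$, $u_0=0$, and $u_n=(n^2/\tau_2)^bh(\mu(n^2/\tau_2)^a)$.

We next ask what can be deformed. Since $\mathbb E_s$ is singular, we work with \emph{Maass--Jacobi distributions} (Definition \ref{defdist}). These include $\mathbb E_s$, all holomorphic Jacobi forms, and all smooth Maass--Jacobi forms of moderate growth. A \emph{$\cD$-deformation} of $\phi$ is a massive solution $\phi_\mu$ of moderate growth with $\phi_\mu\to\phi$ as $\mu\to0^+$. Limits in $\mu$ are taken for fixed $\tau$ as distributions in $z$.

\begin{theorem}\label{deformation}
Suppose that $G_2>0$, that $G_1$ is real, and that $G_0\le0$. Put
$S(\mu):=\int_0^\mu\exp\big(-\int_1^{y}G_1/G_2\big)dy$. The following are equivalent.
\begin{itemize}
\item[(i)] We have $S(1)<\infty$ and $\int_0^1\frac{(1-G_0)S}{G_2S'}\,d\mu<\infty$.
\item[(ii)] Every Maass--Jacobi distribution, of every weight, index, and eigenvalue, has a $\cD$-deformation.
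\item[(iii)] Some Maass--Jacobi distribution which is not smooth in $z$ has a $\cD$-deformation.
\end{itemize}
If they hold, then each $\phi$ has exactly one $\cD$-deformation with $\phi_\mu/S(\mu)\to0$ as $\mu\to\infty$. For smooth $\phi$, this deformation converges to $\phi$ uniformly in $z$.
\end{theorem}

Thus \eqref{system} alone leaves much freedom. The sums \eqref{BBGsum} have a further property, which turns out to be very restrictive. Call a massive solution \emph{doubly massive} if there is a mass operator $\cD'$ such that
\begin{equation}\label{special}
f_\mu(\tau):=e(m\alpha^2\tau)\,\phi_\mu(\alpha\tau+\beta;\tau)\quad\text{satisfies}\quad\Delta_{\tau,k}f=\cD'f\quad\text{for all }\alpha,\beta\in\Q .
\end{equation}
If $\phi$ has moderate growth, then these $f$ are massive Maass forms for congruence subgroups. We say that $\phi$ has \emph{infinite rank} if it is not a finite sum of products $g(\mu)\psi(z;\tau)$. If $G_2>0$, then passing to $t=\int G_2^{-1/2}d\mu$ and multiplying $\phi$ by a nowhere vanishing function of $t$ brings $\cD$ into the \emph{normal form} $\partial_t^2-V(t)$. Finally put
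\[
q:=\tfrac i2\lambda-\tfrac\eta2(k-1)(k-2).
\]

\begin{theorem}\label{painleve}
\begin{itemize}
\item[(a)] Suppose that $G_2>0$ and that there is a doubly massive solution of infinite rank. After a translation of $t$, one of the following holds on each side of $t=0$.
\begin{itemize}
\item[(i)] We have $V=\eta^2t^2+V_0+V_1t^{-2}$ with constants $V_0,V_1$. If $m=0$, then moreover $V_0=0$ and $\lambda=0$.
\item[(ii)] With $x=t^2$ and $\dot\sigma=d\sigma/dx$, we have $V=\eta^2x-2k\eta+(\sigma-2x\dot\sigma-\frac14)/x$, where
\begin{equation}\label{sigma}
(x\ddot\sigma)^2=\big(\eta(\sigma-x\dot\sigma)+k\dot\sigma+2q\big)^2+(\dot\sigma^2-\eta^2)(\sigma-x\dot\sigma-k^2).
\end{equation}
\end{itemize}
\item[(b)] Doubly massive solutions of moderate growth and infinite rank, with $G_2>0$, exist for $m=0$, every $k$, and every $\lambda\in8\pi^3i\Z$. If $\lambda\ne0$, then both algebraic and transcendental $\sigma$ occur. Such solutions also exist for every $m\ne0$, every $k$, and all but finitely many $\lambda$.
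\end{itemize}
\end{theorem}

Case (i) is the Bessel equation of \cite{BBG} if $m=0$ and Whittaker's equation otherwise. Equation \eqref{sigma} is the $\sigma$-form of Painlev\'e V if $m\neq0$, and of Painlev\'e III of type $D_7$ if $m=0$ and $\lambda\ne0$. The simplest example with $m=0$ and $\lambda\neq0$ is the Airy series
\begin{equation}\label{airy}
\sum_{\gamma\in\Gamma_\infty\backslash\SL_2(\Z)}\Big(\tau_2^{1/6}\Ai\Big(\mu\tau_2^{-1/3}+(3\pi|\kappa|\tau_2)^{2/3}\Big)e(\kappa\tau_1-\alpha)\Big)\Big|_{0,0}\gamma,\qquad\kappa\in\Z\setminus\{0\}.
\end{equation}

Section \ref{prelim} collects our tools, and Sections \ref{secclass}--\ref{secpain} prove the three theorems. Section \ref{compare} explains which ingredients come from earlier work, and Section \ref{outlook} lists what remains open.

\section{The Jacobi group revisited}\label{prelim}

\subsection{Differential operators}\label{operators}
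The operators
\begin{align*}
X_+&:=2i(\partial_\tau+\alpha\partial_z+2\pi im\alpha^2)+k/\tau_2,&X_-&:=-2i\tau_2^2(\partial_{\overline\tau}+\alpha\partial_{\overline z}),\\
Y_+&:=i\partial_z-4\pi m\alpha,&Y_-&:=-i\tau_2\partial_{\overline z}
\end{align*}
are covariant for the usual slash action $|_{k,m}$ of the real Jacobi group, also in half-integral weight \cite[Section 2]{BRR}. Here $X_\pm$ changes the weight by $\pm2$ and $Y_\pm$ changes it by $\pm1$. In a product, each factor is taken in the weight on which it acts. On functions of weight $k$ one computes
\begin{equation}\label{comm}
[X_+,X_-]=k,\qquad[Y_+,Y_-]=\eta,\qquad[X_\pm,Y_\mp]=-Y_\pm,\qquad[X_\pm,Y_\pm]=0 .
\end{equation}
On functions of $\tau$ alone (of index zero), $X_\pm$ are the Maass operators and $\Delta_{\tau,k}=-X_+X_-$. We set
\begin{align}
H&:=-Y_+Y_--Y_-Y_+=\eta-2Y_+Y_-,\notag\\
C_{k,m}&:=2i\big(2\eta X_+X_-+Y_+^2X_--X_+Y_-^2+(k-2)Y_+Y_-\big).\label{casimir}
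\end{align}
The operator $H$ differs from $-\Delta_{z,k,m}$ of \cite{BBG} by a constant, which we absorb into $G_0$. The operator $C_{k,m}$ is $4\pi im$ times the Casimir operator of \cite{BRR}, which is the normalization of \cite{BBG}.\footnote{In the coordinate expression in \cite{BBG}, read $\partial_\tau\partial_{\overline\tau}$ for $\partial_\tau\partial_{\overline\tau}^2$ and $2(1-k)iz_2$ for $2kiz_2$. Both terms are multiplied by $m$, so no result there is affected.}

The function $\phi^*:=\tau_2^ke^{-4\pi m\alpha^2\tau_2}\overline\phi$ has weight $-k$ and index $-m$, and $\|\phi^*\|=\|\phi\|$. We have $(X_\pm\phi)^*=X_\mp\phi^*$ and $(Y_\pm\phi)^*=Y_\mp\phi^*$. By \eqref{comm}, the map $\phi\mapsto\phi^*$ therefore preserves massive and doubly massive solutions, with
\begin{equation}\label{conj}
(k,m,\lambda,q,\cD)\longmapsto(-k,-m,\overline\lambda+6ik\eta,-\overline q,\overline{\cD}).
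\end{equation}
From now on we assume that $m\ge0$.

\subsection{Expansions along the torus}
If $m=0$, then for $\iota=(r,\ell)\in\Z^2$ we put
\[
b_\iota:=\tau_2^{-k/2}e(r\beta-\ell\alpha),\qquad E_\iota:=2\pi^2|r\tau+\ell|^2/\tau_2 .
\]
If $m>0$, then the functions $\theta_{0,\ell}:=\sum_{r\equiv\ell\ (2m)}e(\frac{r^2\tau}{4m}+rz)$ form a vector $\theta_0$ of weight $\frac12$ and index $m$. It transforms with a unitary representation of the metaplectic group, the Weil representation \cite[\S5]{EZ}. Hence $\theta_j:=(\eta^jj!)^{-1/2}Y_+^j\theta_0$ has weight $j+\frac12$ and transforms with the same representation.

Let $\xi_r:=\sqrt{4\pi m\tau_2}\,(\alpha+\frac r{2m})$. On $e(\frac{r^2\tau}{4m}+rz)P(\xi_r)$ the operator $Y_+$ acts by $P\mapsto-\sqrt{\pi m/\tau_2}\,(2\xi P-P')$. With the orthonormal Hermite functions $\psi_j$ we thus have
\begin{equation}\label{theta}
\theta_{j,\ell}(z;\tau)=(-1)^j\pi^{1/4}\tau_2^{-j/2}e^{2\pi m\alpha^2\tau_2}\sum_{r\equiv\ell\ (2m)}e\Big(\frac{r^2\tau_1}{4m}+rz_1\Big)\psi_j(\xi_r).
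\end{equation}
For $\iota=(j,\ell)$ we put $b_\iota:=\tau_2^{-k_j/2}\theta_{j,\ell}$ and $E_\iota:=\eta(2j+1)$. In both cases let $\br\iota:=1+E_\iota$. We call a function \emph{periodic} if it is invariant under $\Z^2$ in index $m$.

\begin{lemma}\label{expansion}
\begin{itemize}
\item[(a)] For each $\tau$, the $b_\iota$ form an orthogonal basis of the periodic functions which are square integrable for $\tau_2^ke^{-4\pi m\alpha^2\tau_2}d\alpha\,d\beta$ on $[0,1]^2$. Their norm depends only on $m$, and $Hb_\iota=E_\iota b_\iota$.
\item[(b)] We have $\|b_\iota\|(\tau)\ll(\br\iota\br\tau)^N$ for some $N$, and $\#\{\iota:\br\iota\le R\}\ll R\br\tau$.
\item[(c)] A periodic function $\phi=\sum_\iota c_\iota(\tau,\mu)b_\iota$ is smooth if and only if the $c_\iota$ are smooth and, together with each of their derivatives, are $O(\br\iota^{-N})$ for all $N$, locally uniformly in $(\tau,\mu)$. The series then converges in $C^\infty$.
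\end{itemize}
\end{lemma}

\begin{proof}
For $m=0$, parts (a) and (b) are elementary. Let $m>0$. Expanding in $z_1$ and using invariance under $z\mapsto z+\tau$, we write a periodic function as
\[
e^{2\pi m\alpha^2\tau_2}\sum_{r\in\Z}e\Big(\frac{r^2\tau_1}{4m}+rz_1\Big)\Psi_{r\bmod2m}(\xi_r).
\]
Up to a scalar, this identifies our Hilbert space isometrically with $L^2(\R)^{2m}$. So \eqref{theta} gives the basis property and the norm. From $Y_-\theta_0=0$ and \eqref{comm} we get
\begin{equation}\label{Ytheta}
Y_+\theta_j=\sqrt{\eta(j+1)}\,\theta_{j+1},\qquad Y_-\theta_j=-\sqrt{\eta j}\,\theta_{j-1},
\end{equation}
which gives the eigenvalues. Every Schwartz seminorm of $\psi_j$ grows at most polynomially in $j$. By \eqref{theta}, this proves (b).

The same fact shows that each derivative of $b_\iota$ is locally bounded by a power of $\br\iota$, and this is clear for $m=0$. This gives one direction of (c). For the other, note that $H$ is symmetric, since $Y_+$ and $-Y_-$ are adjoint. So for smooth $\phi$, the coefficient $c_\iota$ is a constant times $\br\iota^{-N}((1+H)^N\phi,b_\iota)$. Differentiating this in $(\tau,\mu)$ costs a power of $\br\iota$ which does not depend on $N$.
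\end{proof}

\subsection{An estimate for the mass equation}

\begin{lemma}\label{decay}
Let $G_2>0$ and $\mu_0>0$. There are $\mu_1<\mu_0<\mu_2$ and $c>0$ such that all solutions of $\cD u=Eu$ with $\re E\ge0$ satisfy
\[
|u(\mu)|\ll e^{-c\sqrt{\re E}}\big(|u(\mu_1)|+|u(\mu_2)|\big),
\]
uniformly in $E$ and in $\mu$ near $\mu_0$.
\end{lemma}

\begin{proof}
We use the normal form, with $t_0$ corresponding to $\mu_0$. Choose $K,\varepsilon>0$ such that $|V|\le K$ for $|t-t_0|\le\varepsilon$ and $K\varepsilon^2\le\frac12$. On this interval $y:=|u|^2$ satisfies $y''\ge2(\re E-K)y$. Let $y_1$ be its maximum and $y_0$ the larger of its two boundary values. Since $y+Ky_1(t-t_0)^2$ is convex, we have $y_1\le2y_0$. This settles bounded $\re E$. If $\omega^2:=2(\re E-K)>0$, then the maximum principle gives $y\le y_0\cosh(\omega(t-t_0))/\cosh(\omega\varepsilon)$.
\end{proof}

\section{The classification and the proof of Theorem \ref{classification}}\label{secclass}

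\begin{proof}[Proof of Theorem \ref{classification}]
By Lemma \ref{expansion}, we may expand $\phi$ in the $b_\iota$ and differentiate termwise.

(a) Each nonzero vector of $\Z^2$ equals $(0,n)\gamma$ for a unique $n\ge1$ and a unique $\gamma\in\Gamma_\infty\backslash\SL_2(\Z)$. If $(c,d)$ is the bottom row of $\gamma$, then $e(-n\alpha)|_{0,0}\gamma=e(nc\beta-nd\alpha)$. So $\phi$ transforms like a Jacobi form exactly if
\[
\phi=u_0+\sum_{n\geq1}\sum_\gamma\big(a_n(\tau,\mu)e(-n\alpha)\big)\big|_{k,0}\gamma,
\]
where $u_0$ has weight $k$ and the $a_n$ have period one in $\tau_1$.

On $a_ne(-n\alpha)$, the operators $Y_-$ and $Y_+$ act as multiplication by $-\pi in$ and $-\pi in/\tau_2$, and $X_\pm$ act on $a_n$ only. Hence $H$ acts on $a_n$ as $2\pi^2n^2/\tau_2$, and by \eqref{casimir}, $C_{k,0}$ acts on $a_n$ as $-4\pi^2n^2\partial_{\tau_1}$. Both operators annihilate $u_0$. By covariance they preserve every Fourier mode, so \eqref{system} holds if and only if it holds for $u_0$ and for each $a_ne(-n\alpha)$. The Casimir equation says that $\kappa u_0=0$ and $a_n=u_n(\tau_2,\mu)e(\kappa\tau_1/n^2)$. Periodicity then forces $u_n=0$ unless $\kappa\in n^2\Z$.

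(b) By uniqueness of the expansion, \eqref{seriesm} transforms like a Jacobi form exactly if each $f_j$ transforms as stated. In weight $\frac12$, the operator $2\eta X_++Y_+^2$ is the heat operator $8\pi im\partial_\tau-\partial_z^2$. So both operators $2\eta X_\pm\pm Y_\pm^2$ annihilate $\theta_0$. By \eqref{comm} they commute with $Y_+$, hence they annihilate every $\theta_j$. With $\omega_j:=\frac12\sqrt{j(j-1)}$, equation \eqref{Ytheta} now gives
\begin{equation}\label{Xtheta}
X_+\theta_j=-\omega_{j+2}\theta_{j+2},\qquad X_-\theta_j=\omega_j\theta_{j-2}.
\end{equation}
The Leibniz rule gives $(2\eta X_\pm\pm Y_\pm^2)(f\cdot\theta_j)=2\eta(X_\pm f)\cdot\theta_j$ if $f$ is independent of $z$. Writing
\[
C_{k,m}=\tfrac i\eta\big((2\eta X_++Y_+^2)(2\eta X_--Y_-^2)+Y_+^2Y_-^2\big)+2i(k-2)Y_+Y_-,
\]
we obtain
\[
C_{k,m}(f\cdot\theta_j)=4i\eta\Big(\frac{j(j+3-2k)}4f-\Delta_{\tau,k_j}f\Big)\cdot\theta_j .
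\]
Comparing coefficients in \eqref{system} proves (b).

(c) The stated bounds are equivalent to the existence, for each $\mu$, of an $N$ with
\begin{equation}\label{coeffbound}
c_\iota\ll(\br\iota\br\tau)^N .
\end{equation}
This is clear for $m>0$. For $m=0$ and $\iota=(0,n)\gamma$, put $y=\im\gamma\tau$. Then $|c_\iota|=y^{k/2}|u_n(y,\mu)|$ and $E_\iota=2\pi^2n^2/y$, and the equivalence follows from $y\le\br\tau$, $y^{-1}\le E_\iota$, and $n^2\le E_\iota\br\tau$.

Moderate growth implies \eqref{coeffbound}, because $c_\iota\ll\|\phi_\mu\|(\tau)$. Conversely, fix $\mu_0$ and use \eqref{coeffbound} at the points $\mu_1,\mu_2$ of Lemma \ref{decay}. We get $c_\iota(\tau,\mu_0)\ll e^{-c\sqrt{E_\iota}}(\br\iota\br\tau)^N$. Summing with Lemma \ref{expansion}(b) gives moderate growth.

(d) If $m=0$ and $\kappa\notin\Z$, then \eqref{series0} vanishes. For the converse, let $v(E,\mu)$ solve $\cD v=Ev$ with $v=1$ and $\partial_\mu v=0$ at $\mu=1$. If $m=0$ and $\kappa\in\Z$, then we take $u_1=\chi(\tau_2)v(2\pi^2/\tau_2,\mu)$ with any $\chi\in C_c^\infty(\R^+)$, and $u_n=0$ for $n\ne1$. The sum is locally finite, and it has moderate growth by Lemma \ref{expansion}(b).

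If $m>0$, then we choose $s$ with
\begin{equation}\label{sdef}
\re s\ge\tfrac12,\qquad s(1-s)=\frac{i\lambda}{4\eta}-\frac{(2k-1)(2k-5)}{16}.
\end{equation}
For $j\equiv k\pmod2$, the function $F_{k_j}$ of Lemma \ref{eisenstein} has eigenvalue $s(1-s)+\frac14k_j(k_j-2)$ under $\Delta_{\tau,k_j}$. This is the eigenvalue in (b). So $v(\eta(2j+1),\mu)F_{k_j}\cdot\theta_j$ is a massive solution of moderate growth, and it is nonzero for all large $j\equiv k\pmod 2$.
\end{proof}

\section{Massive deformations and the proof of Theorem \ref{deformation}}

\begin{definition}\label{defdist}
A \emph{Maass--Jacobi distribution} is a series $\sum_\iota c_\iota(\tau)b_\iota$ of the shape \eqref{series0} or \eqref{seriesm}, independent of $\mu$, whose coefficients are smooth and satisfy the conditions of Theorem \ref{classification}(a) or (b) that do not involve $\cD$. In place of convergence in $C^\infty$, we require \eqref{coeffbound} and that each derivative of $c_\iota$ be locally bounded by some power of $\br\iota$.
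\end{definition}

For each $\tau$, such a series converges to a distribution in $z$. By the proof above, every smooth invariant eigenfunction of $C_{k,m}$ of moderate growth is a Maass--Jacobi distribution. So is $\mathbb E_s$, for which $u_0=0$ and $u_n=\Gamma(s)(\tau_2/(\pi n^2))^s$.

\begin{proof}[Proof of Theorem \ref{deformation}]
Let $x$ be a primitive of $S'=\exp(-\int_1^\mu G_1/G_2)$, with $x=S$ if $S$ is finite. The equation $\cD u=Eu$ becomes
\[
u_{xx}=W_Eu,\qquad W_E:=\frac{E-G_0}{G_2\,(S')^2}.
\]
If $\re E\ge0$, then $|u|$ is convex in $x$. Indeed $|u|_{xx}\ge\re(W_E)|u|\ge0$ away from the zeros of $u$, and these are isolated minima. Condition (i) says that $x$ ranges over an interval $(0,x_+)$ with $x_+\le\infty$, and that $xW_1$ is integrable at $0$.

\emph{{\rm(i)} implies {\rm(ii)}.} Let $0<a<b<x_+$ and $\re E\geq0$. By convexity, a solution is determined by its values at two points. So there is a unique solution $v_{a,b}$ with values $1$ at $a$ and $0$ at $b$. It is holomorphic in $E$, and $|v_{a,b}|\le\frac{b-x}{b-a}$ on $[a,b]$. For $a<x<x_0<b$, the Green's function of $\partial_x^2$ on $[a,x_0]$ gives
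\[
|v_{a,b}(x)-1|\le\frac{2x}{x_0}+\int_0^{x_0}\min(x,y)|W_E(y)|\,dy .
\]
We let $a\to0$ and $b\to x_+$ and apply Montel's theorem to the values at two fixed points. Along a subsequence we obtain solutions $v(E,\mu)$, for $\re E>0$ and for $E=0$, which are holomorphic in $\re E>0$ and satisfy
\begin{equation}\label{vprop}
|v|\le1-x/x_+,\qquad\lim_{\mu\to0^+}v(E,\mu)=1 .
\end{equation}
By Lemma \ref{decay}, Cauchy's estimates, and the differential equation, all derivatives of $v$ decay faster than any power of $E$ as $E\to+\infty$, locally uniformly in $\mu$.

Given $\phi=\sum c_\iota b_\iota$, we put
\[
\phi_\mu:=\sum_\iota v(E_\iota,\mu)\,c_\iota b_\iota .
\]
This is smooth by Lemma \ref{expansion}(c). We have multiplied $u_n$ by $v(2\pi^2n^2/\tau_2,\mu)$, or $f_j$ by $v(\eta(2j+1),\mu)$. So $\phi_\mu$ is a massive solution of moderate growth by Theorem \ref{classification}. Dominated convergence and \eqref{vprop} give $\phi_\mu\to\phi$, uniformly in $z$ if $\phi$ is smooth. They also give $\phi_\mu/x\to0$ as $\mu\to\infty$.

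For uniqueness, let $u$ be a coefficient of the difference of two such deformations. Then $|u|$ is convex and tends to $0$ at $x=0$, so $|u|/x$ is non-decreasing. As $|u|/x$ tends to $0$ at $x_+$, we get $u=0$.

\emph{{\rm(ii)} implies {\rm(iii)}.} Take $\mathbb E_1$.

\emph{{\rm(iii)} implies {\rm(i)}.} Suppose that (i) fails and that $\phi_\mu$ deforms $\phi=\sum c_\iota b_\iota$. Fix $\tau$ and let $u$ be the coefficient of $b_\iota$ in $\phi_\mu$, so that $u\to c_\iota$ as $\mu\to0^+$.

If $S(1)=\infty$, then $|u|$ is convex and bounded as $x\to-\infty$, hence non-decreasing. So the $c_\iota$ are dominated by the coefficients of $\phi_1$, and $\phi$ is smooth in $z$.

Otherwise $xW_E$ is not integrable at $0$ for any $E>0$. If $E_\iota>0$ and $c_\iota\neq0$, then $\widetilde u:=\re(u/c_\iota)$ is a solution which tends to $1$ at $0$. But Taylor's formula gives
\[
\widetilde u(x)=O(1)+\int_x^{x_0}(y-x)W_{E_\iota}(y)\widetilde u(y)\,dy\longrightarrow\infty\qquad(x\to0^+),
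\]
a contradiction. So $c_\iota=0$ whenever $E_\iota>0$, and again $\phi$ is smooth in $z$.
\end{proof}

\begin{remark}
For $\cD=2\mu\partial_\mu^2+2(1-s)\partial_\mu$ with $s\in\R$, condition (i) holds exactly if $s>0$. Then $v=\frac2{\Gamma(s)}(\mu E/2)^{s/2}K_s(\sqrt{2\mu E})$, and the deformation of $\mathbb E_s$ is the series $\mathcal E_{s,\mu}$ of \cite[Corollary 3.5]{BBG}.
\end{remark}

\section{Painlev\'e equations and the proof of Theorem \ref{painleve}}\label{secpain}

The function $f$ in \eqref{special} is the value at $z=0$ of the translate of $\phi$ by $(\alpha,\beta)$, and at $z=0$ the $X_\pm$ reduce to the Maass operators. Since $\Q^2$ is dense in $\R^2$, a massive solution is doubly massive if and only if
\[
M\phi=\cP\phi,\qquad M:=X_+X_-+\tfrac14(k-1)^2,
\]
for some mass operator $\cP$. For $G_2>0$, the eigenspaces of $\cD$ have dimension two. So $\phi$ has infinite rank if and only if its nonzero coefficients $c_\iota(\tau,\cdot)$ belong to infinitely many different eigenvalues $E_\iota(\tau)$.

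\subsection{The constraint on the mass operator}
Let $\cD=\partial^2-V$ be in normal form, where $\partial=\partial_t$. Primes denote derivatives in $t$. Put $Q(E):=(E-\eta)(E-3\eta)$ and
\[
\cT_\pm:=[\cD,\cP]-2\cD\pm(k\cD-4\eta\cP+\eta-2q).
\]

\begin{lemma}\label{relations}
If there is a doubly massive solution of infinite rank, then
\begin{align}
\cD\cT_+&=\cT_+(\cD-4\eta)+2Q(\cD),\label{relA}\\
\cT_-\cT_+&=\big(4\cP-(k+1)^2\big)Q(\cD).\label{relB}
\end{align}
\end{lemma}

\begin{proof}
From \eqref{comm} we get
\[
[H,Y_\pm]=\pm2\eta Y_\pm,\quad[H,X_\pm]=-2Y_\pm^2,\quad X_+Y_-^2=Y_-^2X_++H,\quad4Y_+^2Y_-^2=Q(H).
\]
Hence $T_\pm:=4Y_\pm^2X_\mp$ satisfy $T_++T_-=2[M,H]-4H$ and
\begin{equation}\label{Trel}
[H,T_+]=4\eta T_+-2Q(H),\qquad T_+T_-=Q(H)\big(4M-(k+1)^2\big).
\end{equation}
By \eqref{casimir}, we have $T_+-T_-=2(kH-4\eta M+\eta-2q)$ on the $\lambda$-eigenspace of $C_{k,m}$.

Operators in $t$ commute with operators in $(z,\tau)$. So a word in $H$ and $M$ acts on $\phi$ like the reversed word in $\cD$ and $\cP$, and the result is again in the $\lambda$-eigenspace. In particular $T_\pm\phi=\cT_\pm\phi$, and \eqref{Trel} shows that \eqref{relA} and \eqref{relB} hold when applied to $\phi$.

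The difference of the two sides therefore annihilates all $c_\iota(\tau,\cdot)$. These include eigenfunctions of $\cD$ for infinitely many eigenvalues, which are linearly independent on every subinterval. A nonzero ordinary differential operator has finite-dimensional kernel on some subinterval, so the difference is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{painleve}{\rm(a)}]
Write $4\cP=A\cD+B\partial+\sigma$ with functions $A,B,\sigma$ of $t$. Then
\[
\cT_\pm=\tfrac12A'\partial^3+\big(\tfrac14A''+\tfrac12B'-2\pm(k-\eta A)\big)\partial^2+\cdots .
\]
The coefficients of $\partial^4$ in \eqref{relA} and of $\partial^6$ in \eqref{relB} give $A''=2$ and $(A')^2=4A$. After a translation, $A=t^2$. The coefficient of $\partial^5$ in \eqref{relB} then gives $tB'=B$, so $B=2(1+\delta)t$ with a constant $\delta$. Put
\[
g:=\tfrac14\sigma',\qquad p:=k-\eta t^2,\qquad U:=2V+tV'.
\]
Since $[\cD,t\partial]=2\cD+U$, we find
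\[
\cT_\pm=\big(t\partial+\delta-\tfrac12\pm p\big)\cD+2\big(g\mp\eta(1+\delta)t\big)\partial+\tfrac{1+\delta}2U+g'\pm(\eta-2q-\eta\sigma).
\]

For $\epsilon\in\C$, let $a_\pm\partial+b_\pm$ be the operator obtained from this formula by replacing $\cD$ with $\epsilon\pm2\eta$. Let $u$ be any solution of $\cD u=(\epsilon+2\eta)u$. Then $\cT_+u=a_+u'+b_+u$ and $Q(\cD)u=(\epsilon^2-\eta^2)u$. We apply \eqref{relA} to $u$ and compare the coefficients of $u'$ and $u$:
\[
a_+''+2b_+'+4\eta a_+=0,\qquad2a_+'(V+\epsilon+2\eta)+a_+V'+b_+''+4\eta b_+=2(\epsilon^2-\eta^2).
\]
The terms of degree zero in $\epsilon$ in the first equation, and of degree one in the second, read
\[
4g''+(1+\delta)(U'-8\eta^2t)=0,\qquad U=-4g'-4\eta p .
\]
It follows that $\delta g''=0$. With $r:=p\epsilon-2q-\eta\sigma$, it also follows that
\[
a_\pm=t\epsilon+2g\mp2\eta\delta t,\qquad b_\pm=(\delta-\tfrac12)\epsilon-g'+\tfrac12\delta U\pm(r+2\eta\delta).
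\]
Next we apply \eqref{relB} to $u$. Using $\cD\cT_+u=(\epsilon-2\eta)\cT_+u+2(\epsilon^2-\eta^2)u$ from \eqref{relA}, we get
\begin{equation}\label{key}
(a_-\partial+b_-)(a_+\partial+b_+)u=(\epsilon^2-\eta^2)\big(t^2\epsilon+\sigma-k^2+2\delta(t\partial-1)\big)u .
\end{equation}

Suppose that $\delta\ne0$. Then $g'$ is constant, and $(t^2V)'=tU$ gives $V=\eta^2t^2+V_0+V_1t^{-2}$. If also $\eta=0$, then the coefficient of $u'$ in \eqref{key} gives $(t\epsilon+2g)(2\epsilon+U)=2t\epsilon^2$. Hence $g=U=0$, and $V_0=0$. Setting $\epsilon=0$ in \eqref{key} now gives $q=0$, that is, $\lambda=0$. This is case (i).

Suppose that $\delta=0$. Then $a_\pm=a:=t\epsilon+2g$, $b_\pm=-\frac12a'\pm r$, and $r'=-2\eta a$. So \eqref{key} becomes
\[
a^2(V+\epsilon)-\tfrac12aa''+\tfrac14(a')^2-r^2=(\epsilon^2-\eta^2)(t^2\epsilon+\sigma-k^2).
\]
The coefficient of $\epsilon^2$ gives $t^2V=\sigma-4tg+p^2-k^2-\frac14$. Since $2g=t\dot\sigma$, this is the formula for $V$ in (ii). Finally, at a given point $t\neq0$ we choose $\epsilon=-\dot\sigma$. At this point $a=0$, $a'=2x\ddot\sigma$, and $-r=\eta(\sigma-x\dot\sigma)+k\dot\sigma+2q$, so the identity is \eqref{sigma}.
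\end{proof}

\begin{remark}
For $m\neq0$ put $y=\eta x$ and $\sigma=4\Sigma(y)+\frac12-2q/\eta$. With $s$ as in \eqref{sdef}, equation \eqref{sigma} takes the Jimbo--Miwa form \cite{JM}
\[
(y\Sigma_{yy})^2=\big(\Sigma-y\Sigma_y+2\Sigma_y^2+k\Sigma_y\big)^2-4\big(\Sigma_y^2-\tfrac1{16}\big)\Big(\big(\Sigma_y+\tfrac k2\big)^2-\big(s-\tfrac12\big)^2\Big).
\]
\end{remark}

\subsection{Examples of index zero}

\begin{proof}[Proof of Theorem \ref{painleve}{\rm(b)} for $m=0$]
Here $q=4\pi^3\kappa$ is real. We keep only $n=1$ in \eqref{series0}, and we write $u_1=E^{(k-1)/2}w(E,t)$ with $E=2\pi^2/\tau_2$. Then $H$ and $M$ act on $w$ as $E$ and
\[
\mathsf M:=\vartheta^2+kq/E-q^2/E^2,\qquad\vartheta:=E\partial_E .
\]
By Theorem \ref{classification} and Lemma \ref{expansion}, it suffices to find $w\neq0$ on an interval $t>t_0$ with
\begin{equation}\label{goal}
w''=(V+E)w,\qquad\mathsf Mw=\cP w,
\end{equation}
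which is bounded as $E\to0$ and decays rapidly with all derivatives as $E\to\infty$, locally uniformly in $t$. We then put $\mu=t-t_0$. The rank is infinite, since $w(E,\cdot)\ne0$ for an interval of $E$. If $q=0$, then we take $w=e^{-t\sqrt E}$ and $\cP=\frac14(t\partial)^2$. From now on let $q\ne0$.

\emph{Algebraic solutions.} Let $g\ne0$ be a real rational function of $t^{1/3}$, and put
\[
f:=\frac{g'+2q}{2g},\qquad\widetilde g:=g+\tfrac12(tf)',\qquad V:=f'+f^2=\frac{2gg''-(g')^2+4q^2}{4g^2}.
\]
We say that $(g,w)$ has \emph{type $(k,q)$} if $w\neq0$ and
\begin{gather}
g\widetilde g+q\big(tf+k-\tfrac12\big)=0,\label{P3}\\
w''=(V+E)w,\qquad\vartheta w=\Big(\frac t2+\frac gE\Big)w'+\Big(\frac14-\frac{g'}{2E}\Big)w.\label{lax}
\end{gather}
Written out, \eqref{P3} is the Painlev\'e III equation $(tg'/g)'=-4g-4kq/g-4q^2t/g^2$. So the types $(k,q)$ and $(-k,-q)$ coincide. Airy's equation shows that
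\begin{equation}\label{seed}
g=-|q|^{2/3}t^{1/3},\quad w=t^{1/6}E^{1/3}\Ai(X),\quad X:=(\tfrac32)^{2/3}\big(t^{2/3}E^{1/3}+|q|^{2/3}E^{-2/3}\big)
\end{equation}
has type $(0,\pm q)$, with $V=|q|^{2/3}t^{-2/3}-\frac5{36}t^{-2}$.

Let $(g,w)$ have type $(k,q)$, and put $\widetilde w:=E^{-1/2}(w'-fw)$. Then $\widetilde w'=-f\widetilde w+\sqrt E\,w$, so $\widetilde w\neq0$, and
\begin{equation}\label{dirac}
\begin{aligned}
\vartheta w&=\Big(\frac14+\frac{tf}2+\frac qE\Big)w+\Big(\frac t2+\frac gE\Big)\sqrt E\,\widetilde w,\\
\vartheta\widetilde w&=\Big(\frac14-\frac{tf}2-\frac qE\Big)\widetilde w+\Big(\frac t2+\frac{\widetilde g}E\Big)\sqrt E\,w .
\end{aligned}
\end{equation}
The first line restates the second equation of \eqref{lax}, and the second line follows by applying $\partial-f$. Differentiating \eqref{P3} gives $\widetilde g'=-2f\widetilde g+2q$, so $\widetilde g\ne0$. All these relations are symmetric under
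\[
(g,f,w,k,q)\longleftrightarrow(\widetilde g,-f,\widetilde w,1-k,-q).
\]
Hence $(\widetilde g,\widetilde w)$ has type $(1-k,-q)$, which is type $(k-1,q)$. Starting from \eqref{seed} we reach the types $(k,\pm q)$ with $k\le0$, and thus all $k\in\Z$.

Applying $\vartheta$ to the first line of \eqref{dirac} and using \eqref{P3}, we get
\[
\mathsf Mw=\Big(\frac{t^2}4\cD+\frac t2\partial+\Big(\frac{tf}2-\frac14\Big)^2+\frac t2(g+\widetilde g)\Big)w .
\]
So \eqref{goal} holds, and $\sigma$ is algebraic. By construction, $w$ is a combination of $\Ai(X)$ and $\Ai'(X)$ whose coefficients are Laurent polynomials in $E^{1/6}$ over $\R(t^{1/3})$. Choose $t_0>0$ beyond all poles that occur. For $t\geq t_0$ we have $X\gg t^{4/9}+E^{1/3}+E^{-2/3}$. Hence $w$ and all its derivatives are $O((t+E+E^{-1})^{-N})$ for every $N$, which is more than we need. For $k=0$ there are no poles in $t>0$. Dividing by $t^{1/6}$ and taking $\mu$ proportional to $t^{2/3}$ then gives \eqref{airy}.

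\emph{Transcendental solutions.} We view $w$ as a function of $t$ with values in the real Hilbert space $L^2(\R^+,dE/E)$, and we write $(u\otimes v)\xi:=(\xi,v)u$. For $\rho>0$ put
\[
\cG:=\rho\int_t^\infty w\otimes w\,dt,\quad R:=(1+\cG)^{-1},\quad\chi:=Rw,\quad h:=\rho(\chi,w),\quad h_1:=\rho(\chi,w').
\]
The operator $\cG$ is non-negative and has a smooth, rapidly decaying kernel. So $\chi=w-\cG\chi$ is nonzero and decays rapidly at $E=0,\infty$ with all derivatives. From $R'=\rho\,\chi\otimes\chi$ we get $\chi'=Rw'+h\chi$ and $h'=h^2+2h_1$.

Both equations \eqref{goal} have the form $\mathsf Aw=(aw')'+cw$. Here $c$ depends only on $t$, and $(\mathsf A,a)$ is $(E,1)$ or $(\mathsf M,t^2/4)$, so $\mathsf A$ is symmetric on rapidly decaying functions. Integration by parts gives $[\mathsf A,\cG]=\rho a(w\otimes w'-w'\otimes w)$. Therefore
\begin{align*}
\mathsf A\chi&=R(aw')'+ahRw'+(c-ah_1)\chi,\\
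(a\chi')'&=R(aw')'+ahRw'+\big(ah_1+ah^2+(ah)'\big)\chi .
\end{align*}
Subtracting gives $\mathsf A\chi=(a\chi')'+(c-2ah'-a'h)\chi$. So $\chi$ solves a system \eqref{goal} with potential $V+2h'$. The function $h$ is not identically zero and decays faster than any power of $t$, so $h'$ is not algebraic. As $\lambda\ne0$, we are in case (ii), and the new $\sigma$ is not algebraic either.
\end{proof}

\subsection{Examples of nonzero index}

\begin{proof}[Proof of Theorem \ref{painleve}{\rm(b)} for $m>0$]
Let $s$ be as in \eqref{sdef} and let $F_\nu$ be as in Lemma \ref{eisenstein}. Let $j_0\in\{0,1\}$ have the parity of $k$. Put $d:=j_0-\frac12$ and $a_0:=s-\frac12k_{j_0}$. We assume that $a_0$ is not an integer $\le0$. Since $\re s\ge\frac12$, this excludes finitely many $\lambda$, and none if $k\le1$.

For $n\ge0$ and $j=j_0+2n$ we have $\omega_j^2=n(n+d)$. Define
\[
\Psi_n:=(-1)^n\sqrt{\Gamma(n+1+d)/n!}\ F_{k_j}\cdot\theta_j,\qquad\Psi_{-1}:=0 .
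\]
With $a=a_0+n$, equations \eqref{Xtheta} and \eqref{ladder} give
\begin{equation}\label{tridiag}
-X_+X_-\Psi_n=-(n+1)a\Psi_{n+1}+\big(a(a+1-2s)+n(n+d)\big)\Psi_n-(n+d)(a-2s)\Psi_{n-1}.
\end{equation}

Let
\[
v_a(\mu):=\int_0^\infty e^{-\mu y}y^{a-1}(1+y)^{2s-a-1}dy .
\]
This is $\Gamma(a)$ times Tricomi's confluent hypergeometric function, so it continues to all $a$ which are not integers $\le0$. It satisfies $\mathcal Kv_a=av_a$, where $\mathcal K:=\mu\partial_\mu^2+(2s-\mu)\partial_\mu$. Integration by parts gives
\begin{equation}\label{contig}
(a-1)v_{a-1}=(a-2s+\mu-\mu\partial_\mu)v_a,\qquad(a+1-2s)v_{a+1}=(a+\mu\partial_\mu)v_a .
\end{equation}
Splitting the integral at $y=\sqrt n$ shows that $v_{a_0+n}$ and its derivatives are $O(e^{-c\sqrt n})$, locally uniformly in $\mu$. By Lemma \ref{eisenstein}, Lemma \ref{expansion}, and Theorem \ref{classification},
\begin{equation}\label{whittaker}
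\phi_\mu:=\sum_{n\ge0}v_{a_0+n}(\mu)\Psi_n
\end{equation}
is a massive solution of moderate growth and infinite rank for $\cD=4\eta(\mathcal K-s+\frac k2)$.

By \eqref{tridiag} and \eqref{contig}, the coefficient of $\Psi_n$ in $-X_+X_-\phi$ is
\begin{multline*}
-n(a-1)v_{a-1}+\big(a(a+1-2s)+n(n+d)\big)v_a-(n+1+d)(a+1-2s)v_{a+1}\\
=\big(a_0(a_0-2s-d)-n\mu-(1+d)\mu\partial_\mu\big)v_a ,
\end{multline*}
where the first term is absent for $n=0$. Since $nv_a=(\mathcal K-a_0)v_a$, the form $\phi$ is doubly massive with
\[
\cD'=a_0(a_0-2s-d)-\mu(\mathcal K-a_0)-(1+d)\mu\partial_\mu .\qedhere
\]
\end{proof}

\section{Comparison to the literature}\label{compare}

The massive Maass--Jacobi forms in \cite{AB,BBG,BP1,BP2,DMW} belong, up to normalization, to the case $m=\lambda=0$ of Theorem \ref{classification}. The two expansions which we use are known without a mass. In index zero, the corresponding $L^2$-theory, including the Casimir operator, was developed by Athreya, Lagac\'e, M\"oller, and Raum \cite{ALMR}. In positive index, \eqref{seriesm} is the classical form of the tensor product decomposition of Berndt and Schmidt \cite{BS}; see also Pitale \cite{Pi}.

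In the variable $\sqrt\mu$, the mass equation of $\mathcal E_{s,\mu}$ is the extension problem of Caffarelli and Silvestre \cite{CS}. Solving such problems by a function of $H$ follows Stinga and Torrea \cite{ST} and, for more general $\cD$, Kwa\'snicki and Mucha \cite{KM}. Condition (i) of Theorem \ref{deformation} is Feller's test \cite{Fe} for an accessible boundary point.

The reversal of words in Lemma \ref{relations} is a device from the bispectral problem of Duistermaat and Gr\"unbaum \cite{DG}. That Schr\"odinger operators with ladder operators lead to Painlev\'e equations goes back to Veselov and Shabat \cite{VS} and Adler \cite{Ad}. The linear system \eqref{lax}, its Airy solution, and its Darboux transformations are known from the study of the algebraic solutions of Painlev\'e III; see Buckingham and Miller \cite{BM} and Harrow and Hone \cite{HH}. Suleimanov \cite{Su} observed that solutions of such systems satisfy an equation of heat type, which here becomes the massive Maass equation. The passage from $w$ to $\chi$ is an instance of the dressing method \cite{ZS}. To our knowledge, the link between these subjects and massive automorphic forms is new.

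\section{Outlook}\label{outlook}

Theorem \ref{painleve}(a) is a necessary condition, and we have not determined exactly which solutions of \eqref{sigma} come from forms of moderate growth. For $m\ne0$ our examples all belong to case (i). We also do not know whether the finitely many excluded $\lambda$ in Theorem \ref{painleve}(b) are true exceptions.

It was suggested in \cite[Section 6]{BBG} that massive forms should arise from automorphic forms on $\SL_3$ or on the symplectic group of degree two, and \cite{BP2} confirms this for $\SL_3$. It would be interesting to compare \eqref{whittaker} with the Fourier--Jacobi coefficients of real-analytic Siegel Eisenstein series.

\appendix
\section{Eisenstein series of half-integral weight}

\begin{lemma}\label{eisenstein}
Let $m>0$ and $\re s\ge\frac12$. There are smooth functions $F_\nu:\HH\to\C^{2m}$, for $\nu\in-\frac12+2\Z$, which transform with weight $\nu$ for the dual Weil representation and satisfy
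\begin{equation}\label{ladder}
X_\pm F_\nu=\big(s\pm\tfrac\nu2\big)F_{\nu\pm2}.
\end{equation}
We have $F_\nu\ne0$ for all sufficiently negative $\nu$. The function $\widetilde F_\nu:=\tau_2^{\nu/2}F_\nu$ and each of its derivatives is bounded by a power of $(1+|\nu|)\br\tau$, uniformly in $\nu$.
\end{lemma}

\begin{proof}
Let $\mathfrak e_0$ be the basis vector for $\ell=0$. Since $\nu+\frac12$ is even and $\theta_{0,0}$ is even in $z$, the function $\tau_2^{\zeta-\nu/2}\mathfrak e_0$ is invariant under the stabilizer of $i\infty$. For $\re\zeta>1$, its average $\mathsf E_\nu(\tau,\zeta)$ over the cosets converges and is nonzero. These Eisenstein series satisfy \eqref{ladder} with $\zeta$ in place of $s$.

We use the theorem of Selberg and Roelcke \cite{Ro}: an Eisenstein series of real weight with a finite-dimensional unitary multiplier system continues meromorphically to $\zeta\in\C$, with values in the smooth functions, and its leading Laurent coefficients grow polynomially at the cusp.

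The factor $s\pm\frac\nu2$ vanishes for at most one $\nu$ for each sign. So the orders of the $\mathsf E_\nu$ at $\zeta=s$ are bounded below. Let $F_\nu$ be the Laurent coefficient of $\mathsf E_\nu$ at the least of all these orders. Then \eqref{ladder} holds and some $F_\nu$ is nonzero. If $s\notin\frac14+\Z$, then $X_+F_{\nu-2}$ is a nonzero multiple of $F_\nu$, so $F_\nu\ne0$ implies $F_{\nu-2}\ne0$. If $s\in\frac14+\Z$, then $s>1$ and all $F_\nu$ are nonzero.

It remains to prove the bound. Equation \eqref{ladder} reads
\begin{equation}\label{unitary}
\big(\tau_2\partial_{\tau_2}\pm i\tau_2\partial_{\tau_1}\pm\tfrac\nu2\big)\widetilde F_\nu=\big(s\pm\tfrac\nu2\big)\widetilde F_{\nu\pm2}.
\end{equation}
As $|\widetilde F_\nu|$ is modular invariant, we have $\widetilde F_\nu\ll_\nu\br\tau^{N}$ for some $N$. Each $\widetilde F_\nu$ solves an elliptic equation which is invariant under real translations and dilations. By interior estimates, $\tau_2\partial_{\tau_1}\widetilde F_\nu$ and $\tau_2\partial_{\tau_2}\widetilde F_\nu$ obey the same bound. So by \eqref{unitary}, one $N$ works for all $\nu$.

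Let $I_\nu$ be the integral of $|\widetilde F_\nu|^2$ over $0\le\tau_1\le1$ against $\br\tau^{-2N-2}\tau_2^{-2}d\tau_1d\tau_2$. We pair the upper case of \eqref{unitary} with $\widetilde F_{\nu+2}$ and integrate by parts. There are no boundary terms, and $|\tau_2\partial_{\tau_2}\br\tau|\le\br\tau$. Hence, uniformly in $\nu$,
\[
\big(s+\tfrac\nu2\big)I_{\nu+2}+\big(\overline s-\tfrac\nu2-1\big)I_\nu\ll\sqrt{I_\nu I_{\nu+2}} .
\]
Thus $|\nu|\,|I_{\nu+2}-I_\nu|\ll I_{\nu+2}+I_\nu$, so $I_\nu$ grows at most polynomially in $|\nu|$. By \eqref{unitary}, the same holds for the corresponding integrals of all derivatives of $\widetilde F_\nu$ along $\tau_2\partial_{\tau_1}$ and $\tau_2\partial_{\tau_2}$. The hyperbolic unit disc around $\tau$ is covered by $O(\br\tau)$ translates of the strip, and Sobolev's inequality on this disc gives the pointwise bounds.
\end{proof}

\end{document}
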